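\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\Gr}{\text{\rm Gr}}
\newcommand{\wti}{\widetilde}
\newcommand{\ra}{\rightarrow}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title[Spectrum of hyperplane arrangements]{A short computation of the Hodge spectrum of a hyperplane arrangement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of N. Budur's combinatorial formula for the
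Hodge spectrum of a hyperplane arrangement, for all multiplicities
and all building sets. It rests on a smooth Kummer cover and on one
exact sequence of logarithmic forms, and it uses no local systems.
The same sequence also computes the spectrum without characteristic
classes, Riemann-Roch, or a cohomology ring. The answer is then a
sum over the intersection lattice, weighted by a polynomial
deformation of the M\"obius function.
\end{abstract}

\maketitle

\section{Introduction}

This article proves two formulas for the Hodge spectrum of a central
hyperplane arrangement, which need not be reduced or essential. The
first, Theorem \ref{budur}, is the formula of N. Budur
\cite{Bu}-Theorem 5.9. It expresses each spectrum multiplicity as a
coefficient in a ring attached to a building set.

The proof in \cite{Bu} passes through the classification of unitary
local systems of rank one, their Deligne extensions, and their Hodge
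theory. It takes the Chern classes of a log resolution from
\cite{Bu-JN}, and the cohomology ring of that resolution from
\cite{DP}. Since the formula is a Riemann-Roch number, we keep Budur's
plan of writing the multiplicity as an Euler characteristic. We carry
it out with three computations in local coordinates: Lemma \ref{local},
Lemma \ref{log}, and Proposition \ref{euler}. The only Hodge theory
needed is Deligne's theorem for constant coefficients. The structure
of the ring is quoted only to give the statement a meaning. The
general result on local systems, \cite{Bu}-Theorem 3.5, is bypassed,
and we do not reprove it.

\medskip

The second formula, Theorem \ref{mobius}, shows that intersection
theory can be dropped altogether. Let the arrangement have degree $d$
in $\bC^n$ and multiplicity $m_V$ along a flat $V$. Fix $1\le k\le d$
and put $u=(1+yz)/(1-z)$. Define polynomials $\mu_V(y,z)$ by
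$\mu_{\bC^n}=1$ and
\begin{equation}\label{mu}
\mu_V=-\Big[\sum_{W\supsetneq V}\mu_W\,u^{\dim W-\dim V}\Big]_{<\lceil km_V/d\rceil},
\end{equation}
where $W$ runs over flats and $[\,\cdot\,]_{<b}$ keeps the terms of
degree $<b$ in $z$. At $z=0$ this is the recursion for the M\"obius
function. The multiplicities of $k/d,\ k/d+1,\ldots$ are read off from
the coefficient of $z^k$ in $\sum_{V\ne 0}\mu_Vu^{\dim V}$. The proof
consists in checking that one sum is unchanged by one blow-up.

\medskip

M. Saito was the first to prove that the spectrum is combinatorial.
Improved versions of his inductive proof and of Budur's proof appear
in \cite{BS}, along with explicit formulas for reduced arrangements
when $n=3$ and, in part, when $n=4$. Y. Yoon \cite{Yo} completed the
reduced case $n=4$. To our knowledge Theorem \ref{mobius} is new.

Our tools have the following sources. Proposition \ref{euler} is a
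case of \cite{Bu}-Proposition 4.3 and \cite{BS}-Proposition 1.5, and
goes back to Esnault and Viehweg (see \cite{EV}). We prove it with
Hirzebruch's Kummer covers \cite{Hi} and Kawamata's device of
auxiliary general divisors \cite{Ka}. Lemma \ref{log} is a logarithmic
form of P. Aluffi's \cite{Al}-Lemma 1.3, which R. Cheng
\cite{Ch}-Section 3 used to write down the class (\ref{Kclass}) for
every building set. Push-forwards like that of Lemma \ref{push} occur
in the work of Koncki and Weber \cite{KW} on twisted motivic Chern
classes. For the trivial eigenvalue, a formula akin to Theorem
\ref{mobius}, with the ordinary M\"obius function, is due to Dirks and
Musta\c{t}\u{a} \cite{DM}. A recursion by truncation similar to
(\ref{mu}) was used by Derksen \cite{Der} for Hilbert series of
products of linear ideals.

\medskip

Section 2 contains the notation and the results we quote. Section 3
describes the log resolution and its logarithmic forms. Section 4
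turns the spectrum into an Euler characteristic. Both formulas are
proved in section 5, and section 6 works out two examples.

\section{Notation and review}

\noindent{\bf Arrangements.} Let $\cA$ be a nonempty finite set of
linear hyperplanes $A=\{f_A=0\}$ in $\bC^n$. Let
$f=\prod_{A\in\cA}f_A^{m_A}$ with $m_A\ge1$, and $d=\deg f$. We assume
$n\ge2$; for $n=1$ both formulas just say that $x^d$ has spectrum
$\sum_{0<k<d}t^{k/d}$. The lattice $L(\cA)$ consists of the
intersections of members of $\cA$, called flats, including $\bC^n$.
For a subspace $V\subset\bC^n$, we write $r(V)$ for its codimension,
$V^\perp$ for the space of linear forms vanishing on it, and
$m_V=\sum_{A\supset V}m_A$. Let $U=\bP^{n-1}-\{f=0\}$.

Fix a building set $\cG'\subset L(\cA)-\{\bC^n\}$ in the sense of
\cite{DP}, and put $\cG=\cG'\cup\{0\}$. We use only the following part
of the definition: if $W_1,\ldots,W_s$ are the minimal members of
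$\cG'$ containing a flat $T$, then
$T^\perp=W_1^\perp\oplus\cdots\oplus W_s^\perp$. This forces
$\cA\subset\cG'$. Passing to the smallest flat containing a given
subspace, it also gives:

\smallskip
\noindent (B) {\it For any subspace $T$, the minimal $W\in\cG'$
containing $T$ have linearly independent annihilators $W^\perp$.}

\medskip
\noindent{\bf Hodge spectrum.} Let $M=f^{-1}(1)\subset\bC^n$, and let
$h:M\ra M$ be multiplication by $e^{2\pi i/d}$. The monodromy on
$H^*(M,\bC)$ is $(h^*)^{-1}$ (\cite{BS}-1.3). As in \cite{Bu}, $F$ is
the Hodge filtration of the variety $M$; see \cite{BS}-1.6 for the
comparison with nearby cycles. The multiplicity of $\alpha\in\bQ$ in
the spectrum is
$$
n_\alpha(f)=\sum_j(-1)^{j-n+1}\dim\Gr_F^{\lfloor n-\alpha\rfloor}
\wti H^j(M,\bC)_{e^{-2\pi i\alpha}},
$$
where the subscript selects an eigenspace of the monodromy. Only
$\alpha\in(0,n)\cap\frac1d\bZ$ can occur (\cite{BS}-1.4). We fix such
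a number and write
$$
\alpha=\frac kd+p,\qquad q=n-1-p,\qquad
b_V=\Big\lceil\frac{km_V}d\Big\rceil,
$$
with integers $1\le k\le d$ and $0\le p<n$. Note that $b_0=k$, and
that $1\le b_W\le b_V\le k$ for flats $V\subset W\ne\bC^n$.

\medskip
\noindent{\bf Two classical theorems.} Let $X$ be smooth and
projective, possibly disconnected, and let $B$ be a simple normal
crossings divisor on $X$.

\begin{thm}\label{deligne} (\cite{De}-2.3.5, 3.2.5, 3.2.13.) There is
an isomorphism
$$\Gr_F^qH^{q+j}(X-B,\bC)\cong H^j(X,\Omega_X^q(\log B))$$
compatible with automorphisms of $(X,B)$. Morphisms of smooth
varieties induce maps on cohomology that are strictly compatible with
$F$.
\end{thm}

\begin{thm}\label{hrr} (Hirzebruch-Riemann-Roch, \cite{Fu}-Corollary
15.2.1.) For a vector bundle $\cE$ on $X$, one has
$\chi(X,\cE)=\int_Xch(\cE)\,Td(X)$.
\end{thm}

We write $K(X)$ for the Grothendieck ring of $X$, and $\pi_!$ for the
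push-forward in $K$-theory along a proper map $\pi$.

\section{Logarithmic forms on the resolution}

\noindent{\bf The log resolution.} List $\cG-\{0\}$ as
$V_1,\ldots,V_N$ by nondecreasing dimension. Let $X_0=\bP^{n-1}$, and
let $X_i\ra X_{i-1}$ be the blow-up of the proper transform of
$\bP(V_i)$, with exceptional divisor $E_{V_i}$. If $V_i$ is a
hyperplane, this map is an isomorphism and $E_{V_i}$ is its center.
The symbols $E_V$ and $\cO(1)$ also denote pull-backs to later stages.
Put $B_i=E_{V_1}+\cdots+E_{V_i}$ and $(Y,E)=(X_N,B_N)$. This is the
wonderful model of \cite{DP}. Its local structure is well known, and
we prove the part we need.

On $X_i$, call $V_1,\ldots,V_i$ {\it old} and $V_{i+1},\ldots,V_N$
{\it pending}. Let $t_V$ be the equation of $E_V$. For $W\in\cG$ put
$$
\xi_W=\prod_{V\subset W,\ V\text{ old}}t_V,\qquad
\cN_W=\cO(-1)\otimes\cO\Big(\sum_{V\subset W,\ V\text{ old}}E_V\Big).
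$$
The {\it reduced equations} of $W$ are the rational sections
$\ell/\xi_W$ of $\cN_W^{-1}$, for $\ell\in W^\perp$.

\begin{lem}\label{local} The variety $X_i$ is smooth, and:

(a) All reduced equations are regular. Those of an old $W$ have no
common zero. Those of a pending $W$ cut out the proper transform $Z_W$
of $\bP(W)$.

(b) Let $x\in X_i$, and let $W_1,\ldots,W_s$ be the minimal pending
$W$ with $x\in Z_W$. Then bases of the reduced equations of
$W_1,\ldots,W_s$, together with the $t_V$ vanishing at $x$, are part
of a coordinate system at $x$. If $W\in\cG$ contains $W_j$, then
$\xi_W/\xi_{W_j}$ is a unit at $x$.

(c) If $\cG'=L(\cA)-\{\bC^n\}$, then $s\le1$ at every point.
\end{lem}

\begin{proof} Define $Z_W$ as the zero scheme of the reduced
equations. Once (b) holds, $Z_W$ is smooth and transversal to $B_i$,
so it is the proper transform. Also, no $W\in\cG$ then contains two
of the $W_j$: a nonzero $\ell\in W^\perp$ would give a linear relation
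among the differentials of the coordinates.

For $i=0$ the lemma follows from (B). Assume it for $i$, and blow up
$Z_V$, where $V=V_{i+1}$. Only the reduced equations of the
$W\supset V$ change, and they are divided by $t_V$. By (b) they lie in
the ideal of $Z_V$, which they generate when $W=V$. This gives the
first two claims of (a).

It suffices to check (b) and (c) at a point $x'$ over some $x\in Z_V$.
We may take $W_1=V$. The fiber over $x$ is $\bP(\bC^n/V)$, so $x'$
corresponds to a subspace $T\supset V$ with $\dim T/V=1$. Choose
$\ell_0\in V^\perp-T^\perp$. At $x'$, the coordinates coming from
$V^\perp$ are replaced by
$$t_V=\ell_0/\xi_V\quad\text{and}\quad\ell/\ell_0\ \
(\ell\text{ in a basis of }T^\perp),$$
with $\xi_V$ taken on $X_i$, and the other coordinates are kept. Up to
a common unit, the new reduced equations of $W\supsetneq V$ are the
$\ell/\ell_0$ with $\ell\in W^\perp$. They all vanish at $x'$ exactly
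when $W\supset T$. So in the list $W_1,\ldots,W_s$, the member $W_1$
is replaced by the minimal members of $\cG'$ containing $T$. Now (B)
gives the claim about coordinates. In case (c) there is at most one
such member. The claim about units persists because, for $W$
containing a member $W'$ of the new list, the factor $t_V$ enters
both or neither of $\xi_W$ and $\xi_{W'}$.
\end{proof}

Thus every $B_i$ has simple normal crossings. On $Y$, part (a) for a
hyperplane $A$ says that ${\rm div}(f_A)=\sum_{V\subset A}E_V$. Hence
${\rm div}(f)=\sum m_VE_V$ and $Y-E=U$.

\medskip
\noindent{\bf One blow-up.} By Lemma \ref{local}, each step
$X_{i+1}\ra X_i$ has the following form, with $\cN=\cN_V$ and $r=r(V)$
for $V=V_{i+1}$.

\smallskip
\noindent $(*)$ {\it $X$ is smooth and projective, $B$ is a simple
normal crossings divisor, $\cN$ is a line bundle, and $Z$ is the zero
scheme of sections $s_1,\ldots,s_r$ of $\cN^{-1}$, with $r\ge1$. At
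each point of $Z$, the $s_j$ and the equations of the components of
$B$ through the point are part of a coordinate system. The map
$\pi:X'\ra X$ is the blow-up of $Z$, with exceptional divisor $D$, and
$B'=\pi^*B+D$.}

\begin{lem}\label{log} In the situation $(*)$ there is an exact
sequence
$$
0\ra\pi^*\Omega^1_X(\log B)\ra\Omega^1_{X'}(\log B')\ra
\big(\pi^*\cN\otimes\cO_D(D)\big)^{\oplus r}\ra0 .
$$
\end{lem}

\begin{proof} Work in a chart where $s_1=t$ and $s_j=tv_j$ for $j>1$.
The middle sheaf has a basis consisting of $dt/t$, the $dv_j$, and
forms in the remaining coordinates. Multiplying the first $r$ of these
by $t$ gives a basis of the left sheaf. So the quotient is free over
$\cO_D$, with basis $ds_1/t,\ldots,ds_r/t$. If $\cI$ is the ideal of
$Z$, this says that the canonical map $g\otimes t^{-1}\mapsto dg/t$
identifies $\pi^*(\cI/\cI^2)\otimes\cO(D)$ with the quotient. Finally,
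the $s_j$ give $\cI/\cI^2\cong\cN|_Z^{\oplus r}$.
\end{proof}

\section{Milnor fibers and Kummer covers}

We present $M$ as a finite quotient of a variety with an explicit
normal crossings compactification. On $Y$, put
$$\cL=\cO(k)\otimes\cO\Big(-\sum_{V\in\cG-\{0\}}b_VE_V\Big).$$

\begin{prop}\label{euler}
$n_\alpha(f)=(-1)^p\,\chi(Y,\Omega^q_Y(\log E)\otimes\cL)$.
\end{prop}

\begin{proof} Take general linear forms $g_1,\ldots,g_n$. By Bertini's
theorem, $\Delta=E+{\rm div}(g_1\cdots g_n)$ has simple normal
crossings. Let $S$ be the set of all $f_A$ and $g_j$. Over $Y-\Delta$,
the space
$$
\big\{(x,[w_\ell]_{\ell\in S})\in M\times\bP^{|S|-1}\ :\
[w_\ell^d]_{\ell\in S}=[\ell(x)]_{\ell\in S}\big\}
$$
is an unramified Galois cover, possibly disconnected. Its group is
$\langle h\rangle\times\Gamma$, where $\Gamma$ multiplies the $w_\ell$
by $d$-th roots of unity. Let $\rho:\wti Y\ra Y$ be the normalization
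of $Y$ in this cover, and $\wti E=\rho^{-1}(E)_{red}$.

Fix a point of $Y$ and a form $g\in\{g_1,\ldots,g_n\}$ not vanishing
there. Let $t_1,\ldots,t_s$ be equations of the components of $\Delta$
through the point. Each $\ell/g$ with $\ell\in S$ is a unit times a
monomial in the $t_j$. Conversely, each $t_j$ is a unit times a
Laurent monomial in the $\ell/g$. This is clear for the components of
${\rm div}(g_1\cdots g_n)$. For $E_V$ it follows by induction on
$\dim V$, since by Lemma \ref{local}(a) we have
$\xi_V={\rm unit}\cdot f_A/g$ for some $A\supset V$. So on a small
polydisc, extracting $d$-th roots of all the $\ell/g$ amounts to
extracting $d$-th roots of $t_1,\ldots,t_s$. This also splits the
cover $M$, which is given by $w^{-d}=f/g^d$ with $w=g|_M$. Therefore
$\wti Y$ is locally a disjoint union of polydiscs, with coordinates
$t_1^{1/d},\ldots,t_s^{1/d}$ and the remaining coordinates of $Y$. In
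particular $\wti Y$ is smooth and $\wti E$ has simple normal
crossings.

We have $(\wti Y-\wti E)/\Gamma=M$, as both sides are normal and
finite over $U$ and they agree over $Y-\Delta$. So $H^*(M,\bC)$ is the
$\Gamma$-invariant part of $H^*(\wti Y-\wti E,\bC)$, and Theorem
\ref{deligne} gives
\begin{equation}\label{gr}
\Gr_F^qH^{q+j}(M,\bC)_{e^{-2\pi i\alpha}}=H^j(Y,\cE),
\end{equation}
where $\cE$ is the summand of $\rho_*\Omega^q_{\wti Y}(\log\wti E)$ on
which $\Gamma$ acts trivially and $h^*$ acts by $e^{2\pi ik/d}$.

Near the chosen point, the rational sections of $\cE$ are the forms
$w^k\rho^*\eta$, with $\eta$ a rational $q$-form on $Y$. Their
regularity can be tested in codimension one. Over $U$ the function $w$
is a unit, and $\rho^*\eta$ is regular if and only if $\eta$ is. Over
a general point of $E_V$ we have
$\Omega^q_{\wti Y}(\log\wti E)=\rho^*\Omega^q_Y(\log E)$ and
$w^k={\rm unit}\cdot t_V^{-km_V/d}$. There the condition is that
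$\eta$, as a logarithmic form, vanish to order at least $b_V$. Hence
$w^k\rho^*\eta\mapsto\eta\otimes g^k$, which does not depend on $g$,
is an isomorphism $\cE\cong\Omega^q_Y(\log E)\otimes\cL$.

Now take the alternating sum in (\ref{gr}). Passing to reduced
cohomology would matter only for $q=0$ and $k=d$, that is, for
$\alpha=n$.
\end{proof}

\section{Two formulas for the spectrum}

\noindent{\bf The ring of a building set.} Take variables $c_V$ for
$V\in\cG$, and put
$$\sigma_V=\sum_{W\in\cG,\ W\subset V}c_W,\qquad\tau_V=\sigma_V-c_V.$$
A subset of $\cG$ is {\it nested} if no intersection of two or more
pairwise incomparable members of it lies in $\cG$. Let
$I\subset\bQ[[c_V]]_{V\in\cG}$ be the ideal generated by the monomials
$\prod_{V\in\cH}c_V$ with $\cH$ not nested, and by
\begin{equation}\label{rel}
\sigma_W^{\,\dim T-\dim W}\prod_{V\in\cH}c_V,\qquad
T=\bigcap_{V\in\cH}V,
\end{equation}
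where $\cH$ is nested and all its members strictly contain $W\in\cG$.
Here $T=\bC^n$ if $\cH=\emptyset$. The part of degree $n-1$ of the
quotient by $I$ has basis $(-c_0)^{n-1}$ (\cite{DP}-Sections 4 and 5).
We write $(R)_{n-1}$ for the coefficient of this element in the class
of a series $R$.

\begin{lem}\label{ring} The ring map to $H^*(Y,\bQ)$ given by
$c_0\mapsto c_1(\cO(-1))$ and $c_V\mapsto[E_V]$ for $V\ne0$ kills $I$.
Consequently $(R)_{n-1}=\int_YR$.
\end{lem}

\begin{proof} Consider (\ref{rel}) without assuming that $\cH$ is
nested. The bundle $\cN_W^{-1}$ on $Y$ has class $-\sigma_W$, and it
is generated by the reduced equations of $W$. For $V\in\cH$, those
coming from $V^\perp$ vanish on $E_V$. So on the transversal
intersection $\bigcap_{V\in\cH}E_V$ the bundle is generated by
$\dim T-\dim W$ sections, and (\ref{rel}) maps to zero. Each
non-nested monomial is a multiple of an expression (\ref{rel}) with
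$T=W$. Finally, $\int_Y(-c_0)^{n-1}=1$.
\end{proof}

\noindent{\bf Budur's formula.} Let $Q(x)=x/(1-e^{-x})$. With products
over $V\in\cG-\{0\}$, define
\begin{align*}
G&=Q(-c_0)^n\prod_VQ(c_V)
\Big(\frac{Q(-\sigma_V)}{Q(-\tau_V)}\Big)^{r(V)},\\
H&=(1+c_0)^n\prod_V\Big(\frac{1+\sigma_V}{1+\tau_V}\Big)^{r(V)},\\
P_q&=\sum_{1\le i_1<\cdots<i_q\le n-1}e^{-x_{i_1}-\cdots-x_{i_q}}.
\end{align*}
In $P_q$, the $j$-th elementary symmetric function of
$x_1,\ldots,x_{n-1}$ is to be replaced by the part of degree $j$ of
$H$. These are the series with the same names in
\cite{Bu}.\footnote{We have cancelled the factors $1-c_V$ in $H$. The
definition of $P_q$ printed in \cite{Bu} uses $q$ Chern roots where
the rank $\binom{n-1}{q}$ is meant, as Lemma 5.6 and Example (b) there
show.} For $V\in\cG$, with $\{\cdot\}$ the fractional part, let
$$
a_V=r(V)-1+\delta_{V,0}-\Big\lfloor\sum_{A\in\cA,\ A\supset V}
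\Big\{-\frac{km_A}d\Big\}\Big\rfloor .
$$

\begin{thm}\label{budur} (\cite{Bu}-Theorem 5.9.) For every building
set,
$$
n_\alpha(f)=(-1)^{n-p-1}\Big(P_{n-p-1}\cdot
e^{\sum_{V\in\cG}a_Vc_V}\cdot G\Big)_{n-1}.
$$
\end{thm}

\begin{proof} For an integral combination $\gamma$ of the $c_V$, let
$\langle\gamma\rangle\in K(Y)$ be the class of the corresponding line
bundle. Start from the Euler sequence on $\bP^{n-1}$ and apply Lemma
\ref{log} at each blow-up. This gives
\begin{equation}\label{Kclass}
[\Omega^1_Y(\log E)]=n\langle c_0\rangle-1+\sum_{V\ne0}r(V)
\big(\langle\sigma_V\rangle-\langle\tau_V\rangle\big).
\end{equation}
By the residue sequence, $[\Omega^1_Y]$ is obtained by adding
$\sum_{V\ne0}(\langle-c_V\rangle-1)$. Both classes are combinations of
line bundles, so we can read off
$$
c(\Omega^1_Y(\log E))=H,\qquad ch(\Omega^q_Y(\log E)^\vee)=P_q,\qquad
Td(Y)=G,
$$
and $c_1(\omega_Y)=\sum_{V\in\cG}(r(V)-1+\delta_{V,0})c_V$.

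Since $\{-km_A/d\}=b_A-km_A/d$, the round-down in $a_V$ equals
$\sum_{A\supset V}b_A-b_V$. Also $\sigma_A\in I$ for $A\in\cA$, and
$c_1(\cL)=-\sum_{V\in\cG}b_Vc_V$. So in $H^2(Y,\bQ)$,
$$
\sum_{V\in\cG}a_Vc_V=c_1(\omega_Y)-\sum_{A\in\cA}b_A\sigma_A
+\sum_{V\in\cG}b_Vc_V=c_1(\omega_Y\otimes\cL^{-1}).
$$
By Proposition \ref{euler} and Serre duality,
$$n_\alpha(f)=(-1)^q\chi(Y,\Omega^q_Y(\log E)^\vee\otimes\omega_Y
\otimes\cL^{-1}).$$
Theorem \ref{hrr} and Lemma \ref{ring} turn this into the stated
formula.
\end{proof}

\noindent{\bf A formula on the intersection lattice.} We now compute
the Euler characteristic of Proposition \ref{euler} directly. Nothing
from the preceding part of this section is used. For
$\kappa\in K(X)[y]$ put
$$
\chi_y(X,B;\kappa)=\chi\big(X,\lambda_y(\Omega^1_X(\log B))\cdot
\kappa\big),\qquad\lambda_y(\cE)=\sum_j[\textstyle\bigwedge^j\cE]\,y^j.
$$
Restrictions of $B$ and $\kappa$ to subvarieties are understood.
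Recall that $\lambda_y$ is multiplicative in exact sequences, and that
$u=(1+yz)/(1-z)$.

On $\bP^{m-1}$ we have $(1+y)\lambda_y(\Omega^1)=(1+y[\cO(-1)])^m$.
For $j>-m$, the number $\chi(\cO(j))$ is the coefficient of $z^j$ in
$(1-z)^{-m}$. Hence for $b\ge1$,
\begin{equation}\label{proj}
(1+y)\,\chi_y(\bP^{m-1},0;\cO(b))=\text{the coefficient of }z^b
\text{ in }u^m .
\end{equation}

\begin{lem}\label{push} In the situation $(*)$, let $\cM$ be a line
bundle on $X$ and let $b\ge1$. Then, with $z=[\cN]$ substituted after
truncation,
$$
\chi_y(X',B';\pi^*\cM(-bD))=\chi_y(X,B;\cM)
-\chi_y(Z,B;\cM\cdot[u^r]_{<b}).
$$
\end{lem}

\begin{proof} Let $e=[\cO(-D)]$. Then $e^j-e^{j+1}$ is the class of
the relative $\cO(j)$ on the $\bP^{r-1}$-bundle $D\ra Z$. Its
push-forward is $0$ for $-r<j<0$, and it is
$[{\rm Sym}^j(\cI/\cI^2)]=\binom{r+j-1}{j}z^j[\cO_Z]$ for $j\ge0$.
Since $\pi_!1=1$, we get
$$\pi_!e^j=1-[\cO_Z]\cdot[(1-z)^{-r}]_{<j}\qquad\text{for }j>-r.$$
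By the binomial theorem,
$$\pi_!\big(e^b(1+yz/e)^r\big)=(1+yz)^r-[\cO_Z]\cdot[u^r]_{<b}.$$
Let $\Lambda=\lambda_y(\Omega^1_X(\log B))/(1+yz)^r\in K(X)[[y]]$. By
Lemma \ref{log},
$\pi^*\Lambda\cdot(1+yz/e)^r=\lambda_y(\Omega^1_{X'}(\log B'))$. By
the conormal sequence, $\Lambda|_Z=\lambda_y(\Omega^1_Z(\log B))$.
Multiply the last display by $[\cM]\Lambda$ and apply $\chi$.
\end{proof}

\begin{thm}\label{mobius} With $\mu_V$ as in (\ref{mu}), the number
$(-1)^pn_\alpha(f)$ is the coefficient of $y^{n-1-p}z^k$ in
$$\frac1{1+y}\sum_{V\in L(\cA),\ V\ne0}\mu_V\,u^{\dim V}.$$
\end{thm}

\begin{proof} Take $\cG'=L(\cA)-\{\bC^n\}$. On $X_i$ put
$\cL_i=\cO(k)\otimes\cO(-\sum_{V\text{ old}}b_VE_V)$ and
$$
S_i=\sum_W\chi_y\big(Z_W,B_i;\ \cL_i\cdot\mu_W(y,[\cN_W])\big).
$$
Here $W$ runs over the pending flats and $\bC^n$, whose term is
$\chi_y(X_i,B_i;\cL_i)$. Every $\mu_W$ has degree $<k$ in $z$. So by
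(\ref{proj}), $S_0$ is the coefficient of $z^k$ in the stated series.
By Proposition \ref{euler}, the coefficient of $y^q$ in
$S_N=\chi_y(Y,E;\cL)$ is $(-1)^pn_\alpha(f)$. It remains to show that
$S_{i+1}=S_i$.

Let $V=V_{i+1}$. If $W\not\supset V$, then $Z_W$ misses $Z_V$ by Lemma
\ref{local}(c), and the term of $W$ does not change.

Suppose $W\supsetneq V$. By Lemma \ref{local}(b), $Z_V$ lies in $Z_W$
and is cut out there by the reduced equations of $V$ from a complement
of $W^\perp$ in $V^\perp$. So the new $Z_W$ is a blow-up of type $(*)$
of the previous one, with $\cN=\cN_V$ and $r=\dim W-\dim V$. For
$W\ne\bC^n$ the same lemma gives $\cN_W|_{Z_V}\cong\cN_V|_{Z_V}$. If
$z^j$ occurs in $\mu_W$, then $j<b_V$, and the bundle
$\cL_i\otimes\cN_W^j$ is replaced by its pull-back twisted by
$-(b_V-j)E_V$. Apply Lemma \ref{push} to each monomial, noting that
$z^j[u^r]_{<b_V-j}=[z^ju^r]_{<b_V}$. The term of $W$ changes by
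$$
-\chi_y\big(Z_V,B_i;\ \cL_i\cdot[\mu_Wu^{\dim W-\dim V}]_{<b_V}\big),
\qquad z=[\cN_V].
$$
By (\ref{mu}), these changes add up to the term of $V$ in $S_i$, which
is the one term absent from $S_{i+1}$.
\end{proof}

\section{Examples}

We compare Theorem \ref{mobius} with known computations. Put $s=1+y$.
For $j\ge1$, the coefficient of $z^j$ in $u^m$ is
$\sum_{i\ge1}\binom mi\binom{j-1}{i-1}s^i$. If $f$ is reduced, then
$\mu_A=-1$ for every $A\in\cA$.

\medskip
\noindent (a) Let $f$ be reduced and $n=3$. A flat $V$ of dimension
one has
$$\mu_V=-[u^2-m_Vu]_{<b_V}
=m_V-1+\sum_{0<j<b_V}\big((m_V-2)s-(j-1)s^2\big)z^j.$$
So $(-1)^pn_{k/d+p}(f)$ is the coefficient of $y^{2-p}$ in
\begin{align*}
&3-2d+(3-d)(k-1)s+\binom{k-1}2s^2\\
&\qquad+\sum_{\dim V=1}\Big(m_V-1+(m_V-2)(b_V-1)s
-\binom{b_V-1}2s^2\Big).
\end{align*}
In view of $\sum_V\binom{m_V}2=\binom d2$, this is \cite{BS}-Theorem 3.

\medskip
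\noindent (b) Take the reflection arrangement of type $A_4$, so that
$n=4$ and $d=10$, and let $k=5$. The flats of codimension two and
three are as follows.
$$
\begin{array}{c|c|c|c|l}
\text{type}&\text{number}&m_V&b_V&\mu_V\\ \hline
A_1\times A_1&15&2&1&1\\
A_2&10&3&2&2+sz\\
A_2\times A_1&10&4&2&-2-sz\\
A_3&5&6&3&-6-6sz-(2s+s^2)z^2
\end{array}
$$
The sum in Theorem \ref{mobius} is
$$u^4-10u^3+(35+10sz)u^2-\big(50+40sz+(10s+5s^2)z^2\big)u.$$
Its coefficient of $z^5$, divided by $s$, equals
$$4s^3-11s^2+14s-6=4y^3+y^2+4y+1.$$
The eigenvalue $-1$ therefore contributes
$4t^{1/2}-t^{3/2}+4t^{5/2}-t^{7/2}$ to the spectrum, in agreement with
\cite{DL}-Proposition 5.9.

\end{document}
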